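\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{glassumption}[thm]{Global Assumption}
\numberwithin{equation}{section}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\claimend}{\renewcommand{\qedsymbol}{$\diamond$}}

\begin{document}

\title[Idemprimality of Random Models]{Idemprimality of Random Models:\\
A Short Proof of the\\ Bergman--Szendrei Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Maltsev condition, linear identity, random algebra, idemprimal}
\subjclass[2020]{08B05, 08A40}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bergman and Szendrei
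which determines the finite systems of idempotent linear identities whose
random finite models are almost surely idemprimal. We parametrize the models
by the values of linear terms, exclude large subalgebras by Bernoulli's
inequality, and obtain idemprimality by slicing compatible relations. Neither
a completeness theorem for linear identities nor any structure theory of
idempotent algebras is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Suppose we want a finite algebra that has Hagemann--Mitschke terms for
congruence $3$-permutability, but no Maltsev term. A natural plan is to fill
in two ternary operation tables at random, subject only to the required
identities. Bergman and Szendrei~\cite{BS} discovered that on a large set this
plan almost never works. With probability tending to $1$ the resulting algebra
is \emph{idemprimal}: every idempotent operation on its universe is a term
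operation. Which systems of identities behave in this way, and why?

For algebras subject to no identities, in a finite language with a symbol of
arity at least $2$, almost sure idemprimality is a theorem of
Murski\v{\i}~\cite{murskii}; see \cite{bergman} for an exposition. The main
result of \cite{BS} treats the models of an arbitrary finite system
$\MM=(\LL,\Sigma)$ of idempotent linear identities. It can be expressed with a
single number. Count the linear terms in two variables $x,y$ up to equivalence
modulo $\Sigma$, leaving out the classes of $x$ and $y$, and call the
result~$p$. Then a random finite model of $\MM$ is almost surely idemprimal if
and only if $p\ge3$. We state this in its original form as
Theorem~\ref{thm-main}, and prove it from first principles.

The proof in \cite{BS}, the only earlier one we know of, has three substantial
ingredients. We replace each of them by a short argument.

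The first is a description of all models of $\MM$ \cite[Theorem~3.5]{BS},
developed from Kelly's completeness theorem and a study of the essential
variables, orbits and symmetry groups of terms. We use one variable for each
element of the universe. A model is then just a free choice of one value for
each nontrivial class of linear terms, and no orbits or symmetry groups have to
be tracked. Classes of linear terms were also used to build models by Kearnes,
Kiss and Szendrei in their proof of Kelly's theorem \cite[Section~4.1]{KKS}.

The second is an estimate, patterned on Murski\v{\i}'s, for the expected number
of subalgebras \cite[Lemma~4.4 and Appendix~A]{BS}. There the possible sizes
are split into three ranges, each with its own argument. Bernoulli's inequality
gives one bound for all sizes.

The third is a criterion for idemprimality \cite[Theorem~5.2]{BS}, quoted
without proof from Szendrei's work on idempotent algebras with few subalgebras
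(see \cite{szendrei}). We prove the part that is needed. The point is that a
smallest obstruction of arity at least $3$ would have three binary slices equal
to the equality relation, and these contradict one another. This step can be
viewed as an easy special case of a theorem on subdirect relations by Barto,
Brady, Bulatov, Kozik and Zhuk \cite[Theorem~4.7]{BBBKZ}, which we do not use.
The passage from relations to term operations is the standard interpolation
argument, as in Baker and Pixley~\cite{BP}.

We keep the overall plan of \cite{BS}, which is to rule out subalgebras,
automorphisms and cross-shaped relations, and we keep its elementary counts for
a single subset, permutation or element. The finer results of \cite{BS} on
systems without nontrivial binary terms are not needed for the main theorem,
and are not reproved here.

Section~\ref{sec-terms} fixes the terminology, Section~\ref{sec-models}
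describes the random models, and Section~\ref{sec-sub} deals with their
subalgebras. The theorem is proved in Section~\ref{sec-main}, and
Section~\ref{sec-appl} illustrates it on three families of Maltsev conditions.

\section{Linear Terms Modulo Idempotent Identities}
\label{sec-terms}

A term is \emph{linear} if it is a variable or a single operation symbol
applied to variables, repetitions allowed. An identity is \emph{linear} if both
of its sides are. Given a set $\Sigma$ of identities, we call terms $s,t$
\emph{equivalent} if $\Sigma\models s\approx t$, and we call a term
\emph{trivial} if it is equivalent to a variable. Equivalence is preserved by
substitution. We write $[n]=\{1,\dots,n\}$. Our standing hypotheses are those
of \cite{BS}.

\begin{glassumption}
In $\MM=(\LL,\Sigma)$, the language $\LL$ is finite and has no constant
symbols, $\Sigma$ is a finite set of linear $\LL$-identities,
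$\Sigma\models f(x,\dots,x)\approx x$ for all $f\in\LL$, and some linear term
is nontrivial.
\end{glassumption}

Distinct variables are inequivalent, since otherwise all terms would be
trivial. Hence a trivial term is equivalent to exactly one variable. This
variable occurs in the term, for otherwise we could substitute any other
variable for it.

\begin{df}
Let $p\ge0$ be the number of equivalence classes of nontrivial linear terms in
the variables $x,y$, and let $t_1(x,y),\dots,t_p(x,y)$ represent these classes.
\end{df}

\begin{lm}
\label{lm-distinct}
The terms $t_i(x_a,x_b)$ with $i\in[p]$ and $1\le a<b\le n$ are nontrivial and
pairwise inequivalent.
\end{lm}

\begin{proof}
For a fixed pair $a<b$ this follows by renaming variables. Suppose
$t_i(x_a,x_b)$ is equivalent to $t_j(x_c,x_d)$, where $\{a,b\}\ne\{c,d\}$. One
of $x_a,x_b$ does not occur in the second term; substitute the other one for
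it. The first term becomes trivial by idempotence, while the second is
unchanged. So $t_j$ is trivial, a contradiction.
\end{proof}

The following notions from \cite{BS} serve only to state the theorem. A
nontrivial linear term is \emph{minimal} if every identification of two of its
variables makes it trivial, and $d_\MM$ is the least arity of a minimal term.
Nontrivial binary linear terms $s,t$ are \emph{essentially different} if
$s(x,y)$ is equivalent to neither $t(x,y)$ nor $t(y,x)$. When $d_\MM=2$, the
number $p_\MM(2)$ is a sum over a maximal family of essentially different
nontrivial binary linear terms, in which $t$ contributes $1$ if
$\Sigma\models t(x,y)\approx t(y,x)$ and $2$ otherwise.

\section{A Description of Random Models}
\label{sec-models}

A \emph{model of $\MM$} is an $\LL$-algebra satisfying $\Sigma$. We give the
set of models $\al A$ with universe $A=[n]$ the uniform distribution. The
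probability that a \emph{random finite model} has a certain property is the
limit of its probability in this space as $n\to\infty$, and \emph{almost
surely} means that the limit is $1$.

Let $\LT_n$ be the set of linear terms in the variables $x_1,\dots,x_n$. Write
$\bar s$ for the equivalence class of $s$ in $\LT_n$, and let $N_n$ be the set
of classes of nontrivial terms. The \emph{value} of $s\in\LT_n$ in an algebra
on $[n]$ is the result of evaluating $s$ at $x_a=a$ ($a\in[n]$). In a model of
$\MM$ equivalent terms have the same value, so each model induces a function
$N_n\to[n]$.

\begin{thm}
\label{thm-models}
Every function $v\colon N_n\to[n]$ is induced by exactly one model of $\MM$
on $[n]$.
\end{thm}

\begin{proof}
The classes outside $N_n$ are $\bar x_1,\dots,\bar x_n$, and they are distinct.
Extend $v$ by $v(\bar x_a)=a$. A model inducing $v$ must have the operations
\[
f^{\al A}(a_1,\dots,a_m)=v\bigl(\overline{f(x_{a_1},\dots,x_{a_m})}\bigr)
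\qquad(f\in\LL).
\]
Define $\al A$ by this formula; then every $s\in\LT_n$ has value $v(\bar s)$.
To test an identity of $\Sigma$ at an assignment $\gamma$, replace each
variable $z$ in it by $x_{\gamma(z)}$. The two sides become equivalent members
of $\LT_n$, so they have the same value. Thus $\al A$ is a model.
\end{proof}

So the classes in $N_n$ receive independent uniform values in a random model.
Lemma~\ref{lm-distinct} now yields the only fact about the distribution that we
will use.

\begin{cor}
\label{cor-indep}
For a random model $\al A$ on $[n]$, the elements $t_i^{\al A}(a,b)$ with
$i\in[p]$ and $a<b$ are independent and uniformly distributed in $[n]$. \qed
\end{cor}

\section{Proper Subalgebras of Random Models}
\label{sec-sub}

We begin with the estimate, and then apply it as in \cite[Section~4]{BS}.

\begin{lm}
\label{lm-sum}
$\displaystyle\lim_{n\to\infty}\ \sum_{k=3}^{n-1}
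\binom nk\Bigl(\frac kn\Bigr)^{k(k-1)}=0$.
\end{lm}

\begin{proof}
Let $3\le k<n$. Bernoulli's inequality $1+ru\le(1+u)^r$ ($r\ge1$, $u\ge0$) and
the bound $1+\frac12+\dots+\frac1k\le\frac{k+1}2$ give
\[
\binom nk=\prod_{j=1}^k\Bigl(1+\frac{n-k}j\Bigr)
\le\prod_{j=1}^k\Bigl(1+\frac{n-k}k\Bigr)^{k/j}
\le\Bigl(\frac nk\Bigr)^{k(k+1)/2}.
\]
Since $(n/k)^k\ge(1+1/k)^k\ge2$, it follows that
\[
\binom nk\Bigl(\frac kn\Bigr)^{k(k-1)}
\le\Bigl(\frac kn\Bigr)^{k(k-3)/2}\le2^{-(k-3)/2}.
\]
This bound is independent of $n$ and summable over $k$. For fixed $k\ge3$ the
summand is $O(n^{-k(k-2)})$, so it tends to $0$. The lemma follows by dominated
convergence.
\end{proof}

\begin{thm}
\label{thm-sub}
Let $\al A$ be a random finite model of $\MM$.
\begin{enumerate}
\item[{\rm(1)}]
The probability that $\al A$ has no $2$-element subalgebra is $0$ if $p\le1$,
is $e^{-2}$ if $p=2$, and is $1$ if $p\ge3$.
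\item[{\rm(2)}]
If $p\ge2$, then almost surely $\al A$ has no proper subalgebra of size
${}\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
If a $k$-element set $B\subseteq[n]$ is a subuniverse, then
\begin{equation}
\label{eq-closed}
t_i^{\al A}(a,b)\in B\quad\text{for all $i\in[p]$ and all $a<b$ in $B$.}
\end{equation}
By Corollary~\ref{cor-indep} this event has probability $(k/n)^{p\binom k2}$,
which is at most $(k/n)^{k(k-1)}$ if $p\ge2$. Summing over $B$ and applying
Lemma~\ref{lm-sum} proves (2).

For $B=\{a,b\}$, condition \eqref{eq-closed} is also sufficient for $B$ to be a
subuniverse, because every linear term in $x,y$ is equivalent to $x$, to $y$,
or to some $t_i$. For the different $2$-element sets these events are mutually
independent. So the probability that none of them occurs is
\[
\bigl(1-(2/n)^p\bigr)^{\binom n2}.
\]
This is $0$ if $p=0$, and for $p\ge1$ its logarithm is asymptotic to
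$-2^{p-1}n^{2-p}$. This proves~(1).
\end{proof}

\section{Almost Sure Idemprimality of Random Models}
\label{sec-main}

We can now state the theorem. The equivalence is \cite[Theorem~5.1]{BS}. The
last sentence is implicit in that paper, and appears for the Maltsev identities
in \cite[Section~6.2]{BS}.

\begin{thm}[Bergman and Szendrei]
\label{thm-main}
For $\MM=(\LL,\Sigma)$, conditions {\rm(a)--(c)} are equivalent.
\begin{enumerate}
\item[{\rm(a)}]
A random finite model of $\MM$ is almost surely idemprimal.
\item[{\rm(b)}]
$d_\MM=2$ and $p_\MM(2)>2$.
\item[{\rm(c)}]
Among the nontrivial binary linear terms there are three essentially different
ones, or two essentially different ones $s,t$ with
$\Sigma\not\models s(x,y)\approx s(y,x)$.
\end{enumerate}
In fact, a random finite model of $\MM$ is idemprimal with probability $0$ if
$p\le1$, with probability $e^{-2}$ if $p=2$, and with probability $1$ if
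$p\ge3$.
\end{thm}

First we prove a sufficient condition for idemprimality. An element $a$ is a
\emph{left zero} of a binary operation $\cdot$ if $a\cdot c=a$ for all $c$, and
a \emph{right zero} if $c\cdot a=a$ for all $c$.

\begin{thm}[cf.\ {\cite[Theorem~5.2]{BS}}]
\label{thm-crit}
A finite idempotent algebra $\al A$ with $|A|>1$ is idemprimal provided that it
has
\begin{enumerate}
\item[{\rm(i)}] no proper subalgebra with more than one element,
\item[{\rm(ii)}] no automorphism except the identity, and
\item[{\rm(iii)}] a binary term operation $\cdot$ with no left zero and no
right zero.
\end{enumerate}
\end{thm}

\begin{proof}
A \emph{compatible relation} is a subuniverse of a finite power of $\al A$. It
is \emph{subdirect} if its projection to each coordinate is $A$. A \emph{slice}
of a relation is obtained by prescribing the entries in some coordinates and
then deleting those coordinates. Projections of compatible relations are
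compatible, and so are slices, because $\al A$ is idempotent. Let $\Delta$ be
the equality relation on $A$.

\begin{clm}
\label{clm-binary}
A subdirect compatible relation $R\subseteq A^2$ is $\Delta$ or $A^2$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-binary}]
Each row $\{v:(a,v)\in R\}$ and each column $\{u:(u,b)\in R\}$ is a nonempty
subuniverse. By (i), it is a singleton or it is \emph{full}, that is, equal
to~$A$. If all rows and columns are singletons, then $R$ is the graph of an
automorphism, and $R=\Delta$ by (ii).

Otherwise, passing to the converse of $R$ if necessary, we may assume that some
row $a$ is full. Take $(a',b)\in R$ with $a'\ne a$. Column $b$ contains $a$ and
$a'$, so it is full. By (iii) there are $c,d$ with $a\cdot c\ne a$ and
$d\cdot b\ne b$, and
\[
(a\cdot c,\ d\cdot b)=(a,d)\cdot(c,b)\in R.
\]
Row $a\cdot c$ contains $d\cdot b$ and $b$, so it is full too. Now every column
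contains $a$ and $a\cdot c$, so every column is full.
\claimend
\end{proof}

\begin{clm}
\label{clm-higher}
If $k\ge2$ and a compatible relation $R\subseteq A^k$ projects onto $A^2$ in
every pair of distinct coordinates, then $R=A^k$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-higher}]
We use induction on $k$, the case $k=2$ being the hypothesis. Let $k\ge3$ and
suppose $(a,b,c,\bar e)\notin R$, where $\bar e\in A^{k-3}$. Consider the three
slices
\begin{align*}
R_1&=\{(u,v):(a,u,v,\bar e)\in R\},\\
R_2&=\{(u,v):(u,b,v,\bar e)\in R\},\\
R_3&=\{(u,v):(u,v,c,\bar e)\in R\}.
\end{align*}
By induction $R$ projects onto $A^{k-1}$ in any $k-1$ coordinates, so these
slices are subdirect. They omit $(b,c)$, $(a,c)$ and $(a,b)$, respectively, so
all three equal $\Delta$ by Claim~\ref{clm-binary}. From $(b,b)\in R_3$ we get
$(b,b,c,\bar e)\in R$. Hence $(b,c)\in R_2=R_1$, a contradiction.
\claimend
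\end{proof}

Now let $m\ge2$, and let $I$ be the set of nonconstant tuples in $A^m$. The
restrictions to $I$ of the $m$-ary term operations form a compatible relation
$R\subseteq A^I$. Its projection to a coordinate $\bar u\in I$ contains
$u_1,\dots,u_m$, so it is $A$ by (i). Its projection to two distinct
coordinates $\bar u,\bar v$ contains a pair $(u_i,v_i)\notin\Delta$, so it is
$A^2$ by Claim~\ref{clm-binary}. Thus $R=A^I$ by Claim~\ref{clm-higher}. Every
idempotent $m$-ary operation therefore agrees with a term operation on $I$, and
by idempotence the two also agree on the constant tuples. The case $m=1$ is
trivial.
\end{proof}

Conditions (ii) and (iii) are verified by the counts used in
\cite[Lemmas~5.4 and~5.5]{BS}.

\begin{lm}
\label{lm-rigid}
If $p\ge1$, then a random finite model of $\MM$ almost surely satisfies
conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm-crit}.
\end{lm}

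\begin{proof}
Let $n\ge3$ and put $a\cdot b=t_1^{\al A}(a,b)$. Since $t_1(y,x)$ is equivalent
to some $t_j(x,y)$, Corollary~\ref{cor-indep} shows that products $a\cdot b$
belonging to distinct $2$-element sets $\{a,b\}$ are independent and uniform,
whatever the order of their factors. A given element is therefore a left zero
with probability $n^{1-n}$, and likewise a right zero. So (iii) fails with
probability at most $2n^{2-n}$.

Next fix a permutation $\sigma$ of $[n]$ other than the identity, say
$\sigma(a)=b\ne a$. If $\sigma$ is an automorphism, then
\[
b\cdot\sigma(c)=\sigma(a\cdot c)\qquad\text{for all }c\notin\{a,b\}.
\]
The $2$-element sets $\{b,\sigma(c)\}$ and $\{a,c\}$ that occur here are all
distinct, because those of the first kind contain $b$ and the others do not. So
these $n-2$ equations hold simultaneously with probability $n^{2-n}$. Hence
(ii) fails with probability at most $n!\,n^{2-n}\le6/n$.
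\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An idemprimal algebra with at least three elements has no $2$-element
subalgebra $\{a,b\}$, since some idempotent binary operation sends $(a,b)$ to a
third element. By Theorem~\ref{thm-sub}(1), the probability of idemprimality is
therefore $0$ when $p\le1$. Let $p\ge2$. By Theorem~\ref{thm-sub}(2),
Lemma~\ref{lm-rigid} and Theorem~\ref{thm-crit}, outside an event whose
probability tends to $0$, a model is idemprimal exactly when it has no
$2$-element subalgebra. Now Theorem~\ref{thm-sub}(1) gives the stated
probabilities. In particular, (a) holds if and only if $p\ge3$.

It remains to see that (b) and (c) also say that $p\ge3$. By idempotence, unary
terms are trivial and nontrivial binary linear terms are minimal, so $d_\MM=2$
if and only if $p\ge1$. Interchanging $x$ and $y$ permutes the $p$ classes in
orbits of size $1$ or $2$. Two terms are essentially different when their
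classes lie in different orbits, and the orbit of $t$ has size $1$ exactly when
$\Sigma\models t(x,y)\approx t(y,x)$. Hence $p_\MM(2)=p$ when $d_\MM=2$, and
(b) means $p\ge3$. Condition (c) asks for three orbits, or for two orbits one
of which has size $2$, and this again means $p\ge3$.
\end{proof}

\section{Application to Three Families of Maltsev Conditions}
\label{sec-appl}

To recover examples from \cite[Section~6]{BS} one only has to find $p$. Join
two linear terms in $x,y$ by an edge if they are the two sides of an identity
of $\Sigma$ after each variable has been replaced by $x$ or $y$. Suppose that
$x$ and $y$ lie in different components of this graph. As in the proof of
Theorem~\ref{thm-models}, any labeling of the components by $1$ and $2$ which
gives $x$ the label $1$ and $y$ the label $2$ defines a $2$-element model.
These models separate the components, so the components are exactly the
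equivalence classes. This is a two-variable form of Kelly's theorem (see
\cite[Theorem~4.1.1]{KKS}).

\subsection{Hagemann--Mitschke terms}
For $k\ge2$, the system of \cite{HM} has ternary symbols $q_1,\dots,q_{k-1}$
and the $k$ identities
\begin{gather*}
x\approx q_1(x,y,y),\qquad q_{k-1}(x,x,y)\approx y,\\
q_i(x,x,y)\approx q_{i+1}(x,y,y)\quad(1\le i\le k-2).
\end{gather*}
There are $6(k-1)$ linear terms containing both variables. Each identity
supplies two edges involving these terms, and none of these terms lies on two
edges. So $p=6(k-1)-2k=4k-6$. The probability of idemprimality is $e^{-2}$ for
$k=2$, the case of a Maltsev term, and is $1$ for $k\ge3$. The case $k=3$
explains why the plan at the start of this paper fails.

\subsection{Near unanimity terms}
For a near unanimity symbol of arity $k\ge3$, the trivial terms are those in
which $x$ or $y$ occurs at most once, and no other term lies on an edge. So
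$p=2^k-2k-2$. The probability is $0$ for $k=3$ and $1$ for $k\ge4$.

\subsection{Cyclic terms}
For an idempotent cyclic symbol of arity $k\ge2$, $p$ is the number of
nonconstant words of length $k$ in $x,y$ up to rotation. This is $1$ for $k=2$,
is $2$ for $k=3$, and is at least $k-1$ in general. The probability is thus
$0$ for $k=2$, $e^{-2}$ for $k=3$, and $1$ for $k\ge4$.

\begin{thebibliography}{9}

\bibitem{BP}
K.~A. Baker and A.~F. Pixley,
\emph{Polynomial interpolation and the Chinese remainder theorem for algebraic
systems}, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{BBBKZ}
L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk,
\emph{Unifying the three algebraic approaches to the CSP via minimal Taylor
algebras}, TheoretiCS \textbf{3} (2024), Article~14; arXiv:2104.11808.

\bibitem{bergman}
C.~Bergman,
\emph{Universal Algebra: Fundamentals and Selected Topics},
CRC Press, Boca Raton, 2012.

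\bibitem{BS}
C.~Bergman and \'A.~Szendrei,
\emph{Random models of idempotent linear Maltsev conditions. I. Idemprimality},
Algebra Universalis \textbf{81} (2020), Article~9. Statement numbers refer to
arXiv:1901.06316.

\bibitem{HM}
J.~Hagemann and A.~Mitschke,
\emph{On $n$-permutable congruences},
Algebra Universalis \textbf{3} (1973), 8--12.

\bibitem{KKS}
K.~A. Kearnes, E.~W. Kiss, and \'A.~Szendrei,
\emph{Growth rates of algebras, I: pointed cube terms},
J. Aust. Math. Soc. \textbf{101} (2016), 56--94. Statement numbers refer to
arXiv:1311.2352.

\bibitem{murskii}
V.~L. Murski\v{\i},
\emph{The existence of a finite basis of identities, and other properties of
``almost all'' finite algebras} (Russian),
Problemy Kibernet. \textbf{30} (1975), 43--56.

\bibitem{szendrei}
\'A.~Szendrei,
\emph{Idempotent algebras with restrictions on subalgebras},
Acta Sci. Math. (Szeged) \textbf{51} (1987), 251--268.

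\end{thebibliography}

\end{document}
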